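\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{ebproof}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Clo}{\ensuremath{\mathsf{Clo}}\xspace}
\newcommand{\NW}{\ensuremath{\mathsf{NW}}\xspace}
\newcommand{\Ax}{\ensuremath{\mathsf{Ax}}\xspace}
\newcommand{\RuOr}{\ensuremath{\mathsf{R}_{\lor}}\xspace}
\newcommand{\RuAnd}{\ensuremath{\mathsf{R}_{\land}}\xspace}
\newcommand{\RuBox}{\ensuremath{\mathsf{R}_{\Box}}\xspace}
\newcommand{\RuEta}{\ensuremath{\mathsf{R}_{\eta}}\xspace}
\newcommand{\RuWeak}{\ensuremath{\mathsf{R}_{\mathsf{w}}}\xspace}
\newcommand{\RuExp}{\ensuremath{\mathsf{exp}}\xspace}
\newcommand{\RuClo}[1]{\ensuremath{\nu\textsf{-clo}_{#1}}}
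\newcommand{\dn}{\mathsf{n}}
\newcommand{\dm}{\mathsf{m}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\sem}[1]{[\![#1]\!]}
\renewcommand{\phi}{\varphi}

\title{A short proof that Afshari \& Leigh's system \Clo is incomplete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kloibhofer showed that \Clo, a cyclic proof system for the modal
$\mu$-calculus due to Afshari \& Leigh, fails to prove some valid sequent.
His argument rests on a classification of the infinitary proofs of that
sequent. We give a short argument that needs no infinitary proofs: it follows
one branch of a smallest \Clo proof and finds that this branch cannot end.
\end{abstract}

\section{Introduction}

Afshari \& Leigh \cite{AL17} designed the cut-free cyclic system \Clo as a step
towards a proof-theoretic completeness proof for Kozen's axiomatization
\cite{Kozen83} of the modal $\mu$-calculus. Their claim that \Clo is complete
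was then applied to game logic \cite{EHKMV19}, until Kloibhofer \cite{Klo23}
refuted it. Kozen's axiomatization itself is complete by Walukiewicz's theorem
\cite{Wal00}, of which \cite{ALM25,Tam26} give recent proofs.

Kloibhofer's argument passes through the infinitary system \NW of Niwi\'nski \&
Walukiewicz \cite{NW96}. He determines all \NW proofs of a particular sequent,
arranges the repetitions of that sequent in an unfolding tree, and classifies
the nodes of this tree by their traces. He then transfers the classification to
\Clo derivations, and shows by a case distinction on the placement of the
closure rules that these derivations are infinite.\footnote{For later
discussion of the counterexample, \cite{Tam26} points to \cite{ALM25,Klo26}. We
have not been able to consult those passages, so our comparison is with
\cite{Klo23}.}

We prove the same theorem directly from the rules of \Clo, in two steps.
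\begin{enumerate}
\item If a proof ends with a closure rule, then on any branch the first node at
which the name introduced by this rule has disappeared is the root of a smaller
proof.
\item In a smallest proof of a sequent from a suitable class, that name must
therefore survive along a certain branch. But then the leaf of this branch can
be neither an axiom nor a discharged assumption.
\end{enumerate}
The class is chosen so large that the order of the rules and the use of
weakening make no difference. This is what removes the classification of
proofs. We also use no traces, no unfolding of cyclic proofs, and no soundness
theorem.

The counterexample and the reason why it works are Kloibhofer's. Our sequent is
his with four modalities deleted, and our argument applies to his sequent as
well (Remark~\ref{rem.original}). The first step turns an observation from the
last case of his proof into a general lemma, and the nodes it produces
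correspond to his root-like nodes.

\section{Preliminaries}

We recall the definitions that we need, in the version of \cite{Klo23}.

\subsection{Modal $\mu$-calculus}

Formulas are built from \emph{literals} $p,\bar p$ and variables $x$ by means of
$\lor$, $\land$, $\Diamond$, $\Box$, $\mu x$ and $\nu x$, and have their usual
meaning in Kripke models. Those of the form $\Diamond\phi$ or $\Box\phi$ are
\emph{modal formulas}. Those of the form $\eta x.\phi$, with
$\eta\in\{\mu,\nu\}$, are \emph{fixpoint formulas}, and substituting
$\eta x.\phi$ for the free occurrences of $x$ in $\phi$ gives the
\emph{unfolding} $\phi[\eta x.\phi]$. A \emph{sequent} is a finite set of
closed formulas. It is \emph{valid} if its disjunction holds at every state of
every model.

\subsection{\Clo proofs}

Each variable has its own infinite supply of \emph{names}. An \emph{annotated
formula} $\phi^a$ is a closed formula $\phi$ together with a finite word $a$ of
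names, and we say that it \emph{carries} the names in $a$. An \emph{annotated
sequent} is a finite set of annotated formulas. An ordinary sequent is read as
annotated with the empty word $\epsilon$ throughout.

The rules are shown in Figure~\ref{fig.Clo}. There $\Diamond\Gamma$ stands for
$\{(\Diamond\phi)^a\mid\phi^a\in\Gamma\}$, and $a\sqsubseteq b$ says that $a$
is a subword of $b$. The condition $a\leq x$ compares the variables named in
$a$ with $x$ in the subsumption order; we shall never use it. We call the
instances of \RuClo{\dn} \emph{closure rules}, and the bracketed sequent
$\Gamma,(\nu x.\phi)^{a\dn}$ the \emph{assumption} of the rule.

\begin{figure}[htb]
\begin{gather*}
\begin{prooftree}
\infer0[\Ax]{p^\epsilon,\bar p^\epsilon}
\end{prooftree}
\qquad
\begin{prooftree}
\hypo{\Gamma,\phi^a,\psi^a}
\infer1[\RuOr]{\Gamma,(\phi\lor\psi)^a}
\end{prooftree}
\qquad
\begin{prooftree}
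\hypo{\Gamma,\phi^a}
\hypo{\Gamma,\psi^a}
\infer2[\RuAnd]{\Gamma,(\phi\land\psi)^a}
\end{prooftree}
\\[2ex]
\begin{prooftree}
\hypo{\Gamma}
\infer1[\RuWeak]{\Gamma,\phi^a}
\end{prooftree}
\qquad
\begin{prooftree}
\hypo{\Gamma,\phi^a}
\infer1[\RuBox]{\Diamond\Gamma,(\Box\phi)^a}
\end{prooftree}
\qquad
\begin{prooftree}
\hypo{\Gamma,\phi[\eta x.\phi]^a}
\infer1[\RuEta\ ($a\leq x$)]{\Gamma,(\eta x.\phi)^a}
\end{prooftree}
\\[2ex]
\begin{prooftree}
\hypo{\phi_1^{a_1},\dots,\phi_k^{a_k}}
\infer1[\RuExp\ ($a_i\sqsubseteq b_i$ for all $i$)]{\phi_1^{b_1},\dots,\phi_k^{b_k}}
\end{prooftree}
\\[2ex]
\begin{prooftree}
\hypo{[\Gamma,(\nu x.\phi)^{a\dn}]^{\dn}}
\infer[no rule]1{\vdots}
\infer[no rule]1{\Gamma,\phi[\nu x.\phi]^{a\dn}}
\infer1[\RuClo{\dn}\ ($a\leq x$; $\dn$ a name for $x$ not occurring in $\Gamma$)]{\Gamma,(\nu x.\phi)^a}
\end{prooftree}
\end{gather*}
\caption{The system \Clo}
\label{fig.Clo}
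\end{figure}

\begin{definition}
A \emph{\Clo proof} of an annotated sequent is a finite tree built from these
rules, with that sequent at its root, such that
\begin{enumerate}
\item distinct closure rules introduce distinct names, and
\item each leaf is an instance of \Ax or the assumption of a closure rule below
it. In the second case that rule \emph{discharges} the leaf.
\end{enumerate}
\end{definition}

We read rules upwards. A formula in a premise then carries only names inherited
from the formula of the conclusion that it comes from. The sole exception is
the name $\dn$ added by \RuClo{\dn}, and no name is added twice in a proof.

\section{Incompleteness of \Clo}

We define a sequent $\Phi$, check its validity from the semantics, and show
that it belongs to a class of sequents none of which has a \Clo proof.

\subsection{Definition of $\Phi$}

Let $\Phi$ be the sequent $X,Y$, where
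\begin{align*}
X &\equiv \nu x.\,\Diamond\bigl(\bar p\land(x\lor\nu y.\,\Box(p\land(x\lor y)))\bigr),\\
Y &\equiv \nu y.\,\Box\bigl(p\land(X\lor y)\bigr).
\end{align*}
Writing $\chi\equiv X\lor Y$, the unfolding of $X$ is
$\Diamond(\bar p\land\chi)$ and that of $Y$ is $\Box(p\land\chi)$. So the rules
never lead out of the set
\[
\calC=\{\,\chi,\ X,\ Y,\ \Diamond(\bar p\land\chi),\ \Box(p\land\chi),\
\bar p\land\chi,\ p\land\chi,\ \bar p,\ p\,\}.
\]
Inside the compound formulas of $\calC$, literals occur only as left conjuncts.
For rules applied to formulas of $\calC$ this has the following consequence.
\begin{itemize}
\item[(L)] A new literal can appear only in the left premise of \RuAnd, and the
premise of \RuBox contains no literal.
\end{itemize}

\subsection{Validity}

\begin{lemma}\label{lem.valid}
The sequent $\Phi$ is valid.
\end{lemma}
\begin{proof}
Fix a model. The sets $A=\sem{\Diamond\bar p}$ and $B=\sem{\Box p}$ cover its
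states. Let $G(S)$ be the value of $\nu y.\Box(p\land(x\lor y))$ when $x$
denotes $S$. If $S\supseteq A$ and $y$ denotes $B$, then $x\lor y$ holds
everywhere, so $\Box(p\land(x\lor y))$ denotes $B$ again. Hence
$G(S)\supseteq B$ whenever $S\supseteq A$. In particular $A$ and $G(A)$ cover
the states, which makes $A$ a fixpoint of the body of $X$. Therefore
$\sem{X}\supseteq A$ and $\sem{Y}=G(\sem{X})\supseteq B$.
\end{proof}

\subsection{Proof idea}

Here is one branch of an attempt to prove $\Phi$.
\[
\begin{prooftree}
\hypo{\cdots}
\hypo{\chi^{\dm}}
\infer1[\RuWeak]{\bar p^{\dn},\chi^{\dm}}
\infer2[\RuAnd]{\bar p^{\dn},(p\land\chi)^{\dm}}
\hypo{\cdots}
\infer2[\RuAnd]{(\bar p\land\chi)^{\dn},(p\land\chi)^{\dm}}
\infer1[\RuBox]{\Diamond(\bar p\land\chi)^{\dn},\Box(p\land\chi)^{\dm}}
\infer1[\RuClo{\dm}]{\Diamond(\bar p\land\chi)^{\dn},Y}
\infer1[\RuClo{\dn}]{X,Y}
\end{prooftree}
\]
The branch moves the first name $\dn$ onto a literal, which has to be dropped
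before \RuBox can be applied again. But $\dn$ occurs in the assumptions of both
closure rules. Once it is gone neither rule can discharge anything, and
$\chi^{\dm}$ needs a proof of its own. We shall see that such a branch exists
in every attempt.

\subsection{Subproofs of \Clo proofs}

The next lemma holds for arbitrary formulas.

\begin{lemma}\label{lem.subproof}
Let $\rho$ be a \Clo proof with \RuClo{\dn} applied at its root $r$, and let
$v\neq r$ be a node of $\rho$. If $\dn$ occurs at all nodes strictly between
$r$ and $v$ but not at $v$, then the subtree rooted at $v$ is a \Clo proof.
\end{lemma}
\begin{proof}
The assumption of a closure rule contains the name that the rule introduces and
all names in its conclusion. So the assumption of every closure rule below $v$
contains $\dn$. On the other hand, $\dn$ occurs nowhere in the subtree, because
it is absent at $v$ and is introduced only at $r$. Thus no leaf of the subtree
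is discharged by a rule below $v$.
\end{proof}

\subsection{Unprovability of $\Phi$}

Call an annotated sequent \emph{critical} if, ignoring annotations, it is a
subset of $\calC$ that does not contain both $p$ and $\bar p$. Then $\Phi$ is
critical and no axiom is.

\begin{lemma}\label{lem.main}
No critical sequent has a \Clo proof.
\end{lemma}
\begin{proof}
Suppose otherwise, and among all \Clo proofs of critical sequents let $\rho$
have the fewest nodes. Its root is not an axiom. If the rule at the root were
not a closure rule, the subtree at its rightmost premise would be a smaller
proof, and this premise is critical by (L). So the rule is some \RuClo{\dn}.
Its premise is critical, and there $\dn$ is carried only by a formula
$\triangle(\ell\land\chi)$, where $\triangle\in\{\Diamond,\Box\}$ and
$\ell\in\{p,\bar p\}$.

Let $\tau$ be the path from this premise to a leaf that, at each \RuAnd,
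\emph{goes left if the principal formula carries $\dn$ and right otherwise}.
The \emph{lower part} of $\tau$ extends up to and including the conclusion of
the first \RuBox, or is all of $\tau$ if there is none. The rest is the
\emph{upper part}. We have:
\begin{enumerate}
\item[(a)] In the lower part, only $\triangle(\ell\land\chi)$ can carry $\dn$,
and no new literal appears.
\item[(b)] In the upper part, only $\ell\land\chi$ and $\ell$ can carry $\dn$,
and there is no literal other than $\ell$.
\end{enumerate}
For (a), only \RuBox takes a modal formula apart. Hence no conjunction in the
lower part carries $\dn$, so $\tau$ always goes right and (L) applies. For (b),
the first node of the upper part contains no literal by (L), and there only
$\ell\land\chi$ can carry $\dn$. From then on the choice of $\tau$ passes $\dn$
from $\ell\land\chi$ to $\ell$ and never to $\chi$, and by (L) these steps are
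the only source of literals.

By (a) and (b) all sequents on $\tau$ are critical. It follows that \emph{$\dn$
occurs at every node of $\tau$}: by Lemma~\ref{lem.subproof}, the first node
without $\dn$ would be the root of a smaller proof of a critical sequent. By
(b), every node of the upper part therefore contains a non-modal formula, so
\RuBox is not applied there.

The leaf of $\tau$ is critical, hence not an axiom. So it is the assumption
$\Delta,(\nu z.\psi)^{b\dm}$ of a rule \RuClo{\dm}, possibly the one at the
root. The premise $\Delta,\psi[\nu z.\psi]^{b\dm}$ of this rule is a node $w$
of $\tau$. At $w$ the name $\dm$ is carried only by the modal formula
$\psi[\nu z.\psi]$, whereas at the leaf it is carried by a fixpoint formula.
So \RuBox is applied on the way from $w$ to the leaf, which puts $w$ in the
lower part and the leaf in the upper part. Now $\dn$ occurs at the leaf, and by
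(b) it is carried there by $\ell\land\chi$ or $\ell$. This annotated formula is
not a fixpoint formula, so it belongs to $\Delta$. Hence it also occurs at $w$,
contradicting (a).
\end{proof}

\begin{theorem}[Kloibhofer \cite{Klo23}]
The system \Clo is incomplete.
\end{theorem}
\begin{proof}
The sequent $\Phi$ is valid by Lemma~\ref{lem.valid} and has no \Clo proof by
Lemma~\ref{lem.main}.
\end{proof}

\section{Variations}

The argument tolerates changes both to the sequent and to the system.

\begin{remark}\label{rem.original}
The sequent of \cite{Klo23} results from $\Phi$ by replacing each disjunction
$\alpha\lor\beta$ with $\Box\alpha\lor\Diamond\beta$. The proof of
Lemma~\ref{lem.valid} still applies, because $\Box\alpha\lor\Diamond\beta$
holds throughout a model whenever $\alpha\lor\beta$ does. Now
$\chi\equiv\Box X\lor\Diamond Y$, and $\calC$ gains the members $\Box X$ and
$\Diamond Y$. The two unfoldings keep the form $\triangle(\ell\land\chi)$ and
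(L) remains true, so the proof of Lemma~\ref{lem.main} applies word for word.
\end{remark}

\begin{remark}
Since we did not use the conditions $a\leq x$, the sequent $\Phi$ stays
unprovable when they are removed. The same goes for allowing side formulas and
arbitrary annotations in \Ax, as such axioms are still not critical. Nor did we
assume that a principal formula is absent from the premises of its rule, so the
proof covers the contractions implicit in treating sequents as sets.
\end{remark}

\end{document}
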